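\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cox}{\operatorname{Cox}}

\title{\bf Cox Rings of Blow-ups along General Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every odd $n$, when the blow-up of $\PP^n$ along $s$
very general lines is a Mori dream space. The condition is $s\le 6$ for
$n=3$, it is $s\le 5$ for $n=5$, and it is $s\le (n+3)/2$ for $n\ge 7$.
This is a counterpart for lines of the theorem of Mukai and
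Castravet--Tevelev on points. The obstructions to finite generation are
nef divisors on generic fibers of rational maps. For even $n$ we locate
the threshold up to an additive constant.
\end{abstract}

\section{Forms vanishing along lines}

Let $L_1,\ldots,L_s$ be very general lines in complex projective space
$\PP^n$, where $n\ge3$, and let $X=X^n_s$ be the blow-up of $\PP^n$ along
their union. The hyperplane class $H$ and the exceptional divisors
$E_1,\ldots,E_s$ form a basis of $\Pic(X)$. We study the {\em Cox ring}
$$\Cox(X)\;=\bigoplus_{(d,m)\in\Z^{s+1}}H^0(X,\,dH-m_1E_1-\cdots-m_sE_s).$$
Its component of degree $(d,m)$ consists of the forms of degree $d$ that
vanish to order at least $m_i$ along $L_i$ for all $i$. Following Hu and
Keel \cite{HK}, one calls $X$ a {\em Mori dream space} if this ring is
finitely generated. The problem is to decide for which $n$ and $s$ this
happens. We begin with three cases where it does.

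\begin{example} $(2s\le n+1)$
The $L_i$ can be taken to be coordinate lines. Then $X$ is toric, and
$\Cox(X)$ is a polynomial ring in $n+1+s$ variables. \qed
\end{example}

\begin{example} $(2s=n+3)$
Here $\Cox(X)$ is the Pl\"ucker algebra of the Grassmannian $Gr(3,s+2)$;
see Corollary \ref{cor:few}. For three lines in $\PP^3$, the ten generators
correspond to the three exceptional divisors, two planes through each
line, and the quadric through all three lines. \qed
\end{example}

\begin{example}\label{ex:six} $(n=3,\ s\le6)$
We have $(-K_X)^3=64-10s$. Dumitrescu, Postinghel and Urbinati \cite{DPU}
proved that $X$ is weak Fano for $s\le6$, meaning that $-K_X$ is nef and
big. Smooth weak Fano varieties are Mori dream spaces by
\cite[Corollary 1.3.2]{BCHM}. \qed
\end{example}

The argument in Example \ref{ex:six} stops at seven lines. This alone
decides nothing, since a Mori dream space need not be weak Fano. Our main
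result gives the exact bound in every odd dimension.

\begin{thm}\label{thm:main}
Let $n\ge3$ be odd. The blow-up of $\PP^n$ along $s$ very general lines
is a Mori dream space if and only if
$$ n=3 \text{ and } s\le6,\qquad n=5\text{ and } s\le5,\qquad\text{or}\qquad
n\ge7\text{ and } s\le\frac{n+3}{2}.$$
\end{thm}

The three cases combine into the single inequality
$s(n-2)(2n-1)<(n-1)(n+1)^2$. The closest earlier results are those of
\cite{DPU} in $\PP^3$ and those of Pintye and Prendergast-Smith \cite{PP}
on cones of cycles for few lines in $\PP^4$ and $\PP^5$. The ``if'' part of
Theorem \ref{thm:main} can be deduced from these papers and classical
invariant theory. Our contribution is the ``only if'' part.

The paper is arranged as follows. Section 2 writes $\Cox(X)$ as a ring of
invariants and reduces the negative statements to the three varieties
$X^3_7$, $X^5_6$ and $X^7_6$. Section 3 contains the criterion that we
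apply to all three. In Section 4 we treat $X^3_7$ by degenerating a quartic
surface to two quadrics. Section 5 treats $X^5_6$ by means of the K3 surface
through six lines. In Section 6 we show that $X^7_6$ is fibered over
$\PP^5$ by planes blown up at nine points. Section 7 assembles the proof of
Theorem \ref{thm:main} and gives a weaker result for even $n$, where the
exact bound remains open.

\section{Nagata invariants}

For points in place of lines the answer is known. By work of Mukai
\cite{Muk} and Castravet and Tevelev \cite{CT}, the blow-up of $\PP^n$ at
$s\ge n+2$ very general points is a Mori dream space exactly when
$\frac1{n+1}+\frac1{s-n-1}>\frac12$. Its Cox ring is the ring of invariants
that Nagata \cite{Nag} used for Hilbert's fourteenth problem, and Mukai
disproves finite generation by iterating Cremona transformations. That
method does not transfer directly to our setting, because a nonlinear
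Cremona transformation takes a general line to a curve of higher degree.

The link to invariant theory does transfer. Write $\PP^n=\PP(W)$ and
$L_i=\PP(W_i)$, and suppose that the planes $W_i$ span $W$. The vector group
$G=\ker(\bigoplus W_i\to W)$ acts on $\bigoplus(\C\oplus W_i)$ by
$$(x_i,w_i)\;\mapsto\;(x_i,\,w_i+x_i\lambda_i)\qquad
\text{for } (\lambda_1,\ldots,\lambda_s)\in G .$$
The next statement adapts to lines the dictionary of \cite{Muk,Nag}, in the
form given by Sturmfels and Xu \cite[Section 2]{SX}.

\begin{prop}\label{prop:nagata}
The ring of polynomial invariants of $G$ is $\Cox(X)$.
\end{prop}

\begin{proof}
The action preserves the total degree $d$ in $w_1,\ldots,w_s$ and the degree
$u_i$ in each pair $(x_i,w_i)$. An invariant with these degrees equals
$x_1^{u_1}\cdots x_s^{u_s}f(\sum w_i/x_i)$ for a unique form $f$ of degree
$d$ on $W$. Such an expression is a polynomial if and only if $f$ has degree
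at most $u_i$ in the directions of $W_i$, for all $i$. This says that $f$
vanishes to order at least $d-u_i$ along $L_i$.
\end{proof}

\begin{cor}\label{cor:few}
If $2s\le n+3$ then $X^n_s$ is a Mori dream space.
\end{cor}

\begin{proof}
Outside the toric range, $\dim G=2s-n-1$ is $1$ or $2$. Any $s-1$ of the
planes $W_i$ are independent, so each projection $G\to W_i$ is injective.
Suppose $\dim G=2$. In suitable bases, $G$ acts diagonally on $(\C^3)^s$ as
the stabilizer in $SL_3$ of two independent vectors. Since $SL_3/G$ is open
in $(\C^3)^2$ with complement of codimension two, the transfer principle
\cite{Gro} identifies its invariants with the $SL_3$-invariants of $s+2$
vectors. These form the Pl\"ucker algebra of $Gr(3,s+2)$. If $\dim G=1$, the
same argument with $SL_2$ gives a polynomial ring in $s$ variables over the
Pl\"ucker algebra of $Gr(2,s+1)$.
\end{proof}

Failure of finite generation propagates to larger $n$ and $s$. This is an
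elementary case of Okawa's theorem on images of Mori dream spaces
\cite{Oka}.

\begin{lem}\label{lem:down}
Let $s\ge1$. If $X^n_s$ is a Mori dream space, then so is $X^n_{s-1}$, and
so is $X^{n-2}_{s-1}$ when $n\ge5$.
\end{lem}

\begin{proof}
In a finitely generated $\Z^{s+1}$-graded algebra, the components with
degrees in a given subgroup form a finitely generated subalgebra. The
subgroup $m_s=0$ gives $\Cox(X^n_{s-1})$. The subgroup $m_s=d$ selects the
forms pulled back under projection from $L_s$. The other lines project to
very general lines in $\PP^{n-2}$, and orders of vanishing are preserved, so
this subalgebra is $\Cox(X^{n-2}_{s-1})$.
\end{proof}

\section{Generic fibers}

On a Mori dream space every nef divisor is semiample \cite{HK}. We need a
version of this fact for divisors that are nef only on the generic fiber of
a rational map. Cox rings of generic fibers were studied by Laface and
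Ugaglia \cite{LU}. The version below allows any projective model of the
fiber.

\begin{lem}\label{lem:key}
Let $X$ be a smooth projective variety with free Picard group of finite rank
and finitely generated Cox ring. Let $Y\to B$ be a projective surjective
morphism of varieties, with generic fiber $F$. Let $Y\dashrightarrow X$ be a
birational map that is a local isomorphism at all points of an open subset
$V\subset F$. If $A$ is a nef line bundle on $F$ and $x$ is any point of $V$,
closed or not, then some positive multiple of $A$ has a section over $V$
that does not vanish at $x$.
\end{lem}

\begin{proof}
We identify $V$ with the generic fiber of a morphism $U\to B$, where $U$ is
open in $X$. Taking closures of divisors shows that $\Pic(X)\to\Pic(V)$ is
surjective. Choose finitely many homogeneous generators of $\Cox(X)$. Let
$\mathcal C\subset\Pic(V)\otimes\Q$ be the cone spanned by the degrees of
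those generators that do not vanish at $x$. Every line bundle with class in
$\mathcal C$ has a positive multiple with a section that is nonzero at $x$.

Conversely, suppose that a line bundle on $V$ has a section that is nonzero
at $x$. The closure in $X$ of its zero divisor misses $x$. Write the equation
of this closure as a homogeneous polynomial in the generators. One of its
monomials is nonzero at $x$, so the class of the line bundle lies in
$\mathcal C$.

Let $N$ be ample on $F$. For all $k\ge1$ the class $A+\frac1kN$ is ample, so
its restriction to $V$ lies in $\mathcal C$. A finitely generated cone is
closed, and hence $A|_V$ lies in $\mathcal C$.
\end{proof}

In Sections 5 and 6, the conclusion of Lemma \ref{lem:key} will fail because
of a line bundle of degree zero and infinite order on a curve of genus one.
This kind of obstruction goes back to Zariski \cite{Zar}.

\section{Seven lines in three-space}

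In this section $X=X^3_7$, the lines are labeled $L_0,\ldots,L_6$, and
$$A=-K_X=4H-E_0-\cdots-E_6,\qquad D=4H-2E_0-E_1-E_2-E_3-E_4.$$
For $1\le i<j\le4$ let $Q_{ij}$ be the smooth quadric through $L_0,L_i,L_j$,
and let $\tilde Q_{ij}\subset X$ be its strict transform. Put
$S=\tilde Q_{12}$ and $S'=\tilde Q_{34}$. We choose $f,g\in H^0(X,D)$ with
$${\rm div}(f)=S+S',\qquad {\rm div}(g)=\tilde Q_{13}+\tilde Q_{24}.$$
We shall study the generic member of this pencil by degenerating it to
$S\cup S'$. Since $Q_{12}$ and $Q_{34}$ are general quadrics through $L_0$,
they meet in $L_0$ and a twisted cubic. The strict transform of that cubic is
$C=S\cap S'$.

\begin{lem}\label{lem:quadric}
There is a fibration $\pi:S\to\PP^1$ with $A|_S=\pi^*\OO(1)$, and
$A\cdot C=2$. The section $g$ has no zeros on $C$. Every section of $mA$ over
$S\setminus\{g=0\}$ is the pullback of a global section of $\OO(m)$. The same
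statements hold for $S'$.
\end{lem}

\begin{proof}
The surface $S$ is the blow-up of $Q_{12}$ at the eight points where it meets
$L_3,\ldots,L_6$. These are general points of $Q_{12}$. Let $e_1,\ldots,e_8$ be
the exceptional curves, the first four lying over $L_3\cup L_4$. Let $\alpha$
be the class of $L_0$ on $Q_{12}$ and $\beta$ the class of the other ruling.
Then
$$A|_S=\alpha+4\beta-e_1-\cdots-e_8,\qquad C=\alpha+2\beta-e_1-\cdots-e_4,$$
so $A\cdot C=2$. The system $|\alpha+4\beta|$ has dimension nine, and it has
a smooth member through eight general points. The strict transform of this
member is a smooth rational curve of self-intersection zero. It defines $\pi$.

The quadric $Q_{13}$ cuts $Q_{12}$ in $L_0$, $L_1$ and the two $\beta$-lines
that meet $L_3$, and similarly for $Q_{24}$. Hence $g|_S$ vanishes exactly on
four disjoint $(-1)$-curves, with classes $\beta-e_1,\ldots,\beta-e_4$. They
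have intersection number zero with $C$ and with $A$. So they miss $C$ and lie
in fibers of $\pi$, and their union contains no entire fiber. A section of
$mA$ on their complement is constant along the general fiber. It therefore
comes from a rational section of $\OO(m)$, which has no poles because the
complement surjects onto $\PP^1$.
\end{proof}

Let $\Lambda$ and $\Lambda'$ be the images of $H^0(S,A)$ and $H^0(S',A)$ in
$H^0(C,A)$. They are two-dimensional spaces of binary quadrics. We write
$\Lambda^m\subset H^0(C,mA)$ for the span of the $m$-fold products of
elements of $\Lambda$. A second degeneration turns both spaces into spans of
monomials.

\begin{lem}\label{lem:pencils}
For all $m\ge1$ we have $\dim(\Lambda^m\cap\Lambda'^m)\le1$.
\end{lem}

\begin{proof}
We fix $L_0,\ldots,L_4$ and vary $L_5,L_6$. This does not change $C$ or
$A|_C$. Put $A_0=\alpha+4\beta-e_1-\cdots-e_4$. The space $\Lambda$ is the
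restriction to $C$ of the space $\tilde\Lambda$ of sections of $A_0$ that
vanish at the four points of $Q_{12}\cap(L_5\cup L_6)$. Note that
$\dim\tilde\Lambda\ge2$ for any four points.

Choose general lines $\ell\subset Q_{12}$ and $\ell'\subset Q_{34}$ in the
rulings that meet $L_0$. They are skew, and they meet $C$ in distinct points
$p$ and $p'$. Specialize $L_5$ and $L_6$ to general lines meeting both $\ell$
and $\ell'$. Such a line passes through every point of $\PP^3$, so its second
intersection with $Q_{12}$ is a general point of $Q_{12}$. Our four points are
thus distinct and off $C$, and they lie on exactly three $\beta$-lines. Since
$A_0-C=2\beta$, restriction to $C$ is injective on $\tilde\Lambda$.

Two of the four points lie on $\ell$, and $A_0\cdot\ell=1$. Hence all sections
in $\tilde\Lambda$ vanish on $\ell$, and in particular at $p$. It follows that
$\dim\tilde\Lambda=2$ and that $\Lambda$ consists of all quadrics vanishing at
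$p$. The same reasoning applies to $\Lambda'$ and $p'$. In suitable coordinates
$(a:b)$ on $C$,
$$\Lambda=\langle a^2,ab\rangle,\qquad \Lambda'=\langle ab,b^2\rangle,\qquad
\Lambda^m\cap\Lambda'^m=\langle a^mb^m\rangle .$$
Near this special pair $(L_5,L_6)$, the spaces $\Lambda$ and $\Lambda'$ form
subbundles of rank two, so $\Lambda^m$ and $\Lambda'^m$ form subbundles of rank
$m+1$. Semicontinuity gives the claim for very general $L_5,L_6$.
\end{proof}

\begin{thm}\label{thm:three}
The variety $X^3_7$ is not a Mori dream space.
\end{thm}

\begin{proof}
Let $m,j\ge1$ and $\sigma\in H^0(X,mA+jD)$. By Lemma \ref{lem:quadric}, the
restriction of $\sigma/g^j$ to $C$ lies in $\Lambda^m\cap\Lambda'^m$. If this
restriction is zero then $\sigma$ vanishes on $S$ and on $S'$, because $C$
dominates the bases of both fibrations. In that case $f$ divides $\sigma$.
Lemma \ref{lem:pencils} and induction on $j$ now give
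\begin{equation}\label{eq:growth}
h^0(X,mA+jD)\;\le\;h^0(X,mA)+j .
\end{equation}

Let $V$ be the generic fiber of the function $\lambda=f/g$ on
$X\setminus\{g=0\}$. We claim that $H^0(V,mA)$ has dimension at most one over
$\C(\lambda)$. Otherwise, clearing denominators, we find
$\sigma_1,\sigma_2\in H^0(X,mA+j_0D)$ that are independent over $\C(\lambda)$.
Their products with the monomials of degree $j-j_0$ in $f$ and $g$ are
$2(j-j_0+1)$ independent sections of $mA+jD$. This contradicts
(\ref{eq:growth}) for large $j$.

Let $Y\subset X\times\PP^1$ be the closure of the graph of $\lambda$. Its fiber
over $0$ is contained in $S\cup S'$, where $A$ is nef by Lemma
\ref{lem:quadric}. Since ampleness is an open condition, $A$ is nef on the
generic fiber $F\supset V$.

Suppose that $\Cox(X)$ is finitely generated. By Lemma \ref{lem:key}, some $mA$
with $m\ge1$ has a nonzero section $\sigma$ over $V$. For each $x\in V$, some
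$m'A$ has a section $\sigma'$ with $\sigma'(x)\ne0$. By the claim,
$\sigma^{m'}$ and $\sigma'^m$ are proportional. So $\sigma$ has no zeros, and
$mA|_V$ is trivial. But $\lambda$ is not constant on $L_5$, so $V$ contains the
fiber of $E_5$ over the generic point of $L_5$. This is a projective curve on
which $A$ has positive degree, a contradiction.
\end{proof}

\section{The K3 surface through six lines}

Six general lines in $\PP^5$ lie on a net of quadrics. We shall see that its
base locus is a K3 surface whose Picard lattice controls both $X^5_5$ and
$X^5_6$. For other blow-ups, K3 surfaces have been used to disprove finite
generation by He and Yang \cite{HY}; see also the work of Duarte Guerreiro and
Zikas \cite{DZ} on space curves. We refer to \cite{Huy} for standard facts on
K3 surfaces.

Let $\Pi$ be the lattice with basis $H,L_1,\ldots,L_6$ and products
$$H^2=8,\qquad H\cdot L_i=1,\qquad L_i^2=-2,\qquad L_i\cdot L_j=0\quad(i\ne j).$$
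We denote $\gamma=dH-\sum m_iL_i$ by $[d;a_1,\ldots,a_6]$, where
$a_i=\gamma\cdot L_i=d+2m_i$. In these coordinates,
\begin{equation}\label{eq:form}
\gamma\cdot\gamma'\;=\;11\,dd'-\tfrac12\textstyle\sum a_ia_i' .
\end{equation}
The lattice is even, of signature $(1,6)$ and determinant $2^6\cdot11$. We need
the classes $H=[1;1,1,1,1,1,1]$ and
\begin{align*}
A&=2H-L_1-\cdots-L_6&&=[2;4,4,4,4,4,4],\\
A'&=2H-L_1-\cdots-L_5&&=[2;4,4,4,4,4,2],\\
D&=3H-2L_1-2L_2-L_3-\cdots-L_6&&=[3;7,7,5,5,5,5].
\end{align*}
They satisfy $A'^2=2$, $D^2=0$ and $A\cdot D=-2$. A {\em root} is a class of
square $-2$.

\begin{lem}\label{lem:lattice}
Up to sign, every root of $\Pi$ is some $L_i$ or has $d\ge2$. These roots
$\gamma$ satisfy $\gamma\cdot H>0$, $\gamma\cdot A'>0$ and $\gamma\cdot D\ge0$.
Every nonzero class $\gamma$ with $\gamma^2=0$ satisfies $|\gamma\cdot H|>5$.
\end{lem}

\begin{proof}
A root satisfies $\sum a_i^2=22d^2+4$ with $a_i\equiv d \pmod 2$. Reduction
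modulo $8$ shows that $d$ is even. For $d=0$ we get $\pm L_i$, and the
inequalities for $L_i$ are clear. For $d\ge2$, the Cauchy--Schwarz inequality
applied to (\ref{eq:form}) gives
\begin{align*}
\gamma\cdot H&\ge 11d-\sqrt{33d^2+6}>0,\\
\gamma\cdot A'&\ge 22d-\sqrt{462d^2+84}>0,\\
\gamma\cdot D&\ge 33d-\sqrt{1089d^2+198}>-3/d .
\end{align*}
It remains to bound $\gamma\cdot D$ when $d=2$. Then $a_i=2b_i$ with
$\sum b_i^2=23$, and $\gamma\cdot D=66-5\sum b_i-2(b_1+b_2)$. We have
$\sum b_i\le11$ and $b_1+b_2\le6$, and a negative value requires equality in
both. But then $b_3,\ldots,b_6$ have sum $5$ while their squares have sum at
most $5$, which is impossible. Finally, a nonzero isotropic class has $d\ne0$
and $\sum a_i^2=22d^2$, so $|\gamma\cdot H|\ge(11-\sqrt{33})|d|>5$.
\end{proof}

\begin{prop}\label{prop:k3}
The quadrics through six very general lines in $\PP^5$ form a net. It cuts out
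a smooth K3 surface $\Sigma$ with $\Pic(\Sigma)=\Pi$, on which $A'$ and $D$ are
nef.
\end{prop}

\begin{proof}
Every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is the Picard
lattice of a projective K3 surface \cite[Corollary 2.9]{Mor}. Take such a
surface $\Sigma$ for $\Pi$. No root is orthogonal to $H$, so we may assume that
$H$ is ample. By Saint-Donat \cite{SD}, a primitive ample class of square $8$
embeds a K3 surface as a complete intersection of three quadrics, provided that
no isotropic class has degree $1$, $2$ or $3$. This applies by Lemma
\ref{lem:lattice}. The roots $L_i$ have degree one, so they are represented by
six disjoint lines.

The classes $A'$ and $D$ lie in the closed positive cone and are nonnegative on
all effective roots. Hence they are nef. Since $A\cdot D<0$, the class $A$ is
not effective. Thus every quadric through the six lines contains $\Sigma$.

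Six lines always lie on at least $21-18=3$ independent quadrics. So it is an
open condition on six disjoint lines that their quadrics form a net cutting out
a smooth surface. We have shown that this open set is nonempty. The Picard
lattice of a very general surface in the resulting family contains $\Pi$, and it
embeds by specialization into the Picard lattice $\Pi$ of our example. Therefore
it equals $\Pi$, and nefness follows as before.
\end{proof}

On $X^5_5$ and on $X^5_6$, the three quadrics define sections of $2H-\sum E_i$.
Their differentials are independent along $\Sigma$, so the common zero set of
these sections is the strict transform of $\Sigma$. It is isomorphic to
$\Sigma$, with $E_i$ restricting to $L_i$, and we denote it by $\Sigma$ as well.
The next result also follows from the description of the cone of curves of
$X^5_5$ in \cite{PP}.

\begin{cor}\label{cor:five}
The variety $X^5_5$ is weak Fano, and hence a Mori dream space.
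\end{cor}

\begin{proof}
The class $2H-E_1-\cdots-E_5$ has no base points outside $\Sigma$, and its
restriction $A'$ to $\Sigma$ is nef. So it is nef. Its top self-intersection is
$32-5\cdot6=2$, and its triple is the anticanonical class.
\end{proof}

\begin{thm}\label{thm:five}
The variety $X^5_6$ is not a Mori dream space.
\end{thm}

\begin{proof}
Let $X=X^5_6$, and identify $\Pic(X)$ with $\Pi$ by restriction. On $\Sigma$ the
class $D$ is nef, primitive and isotropic. Hence $h^0(\Sigma,D)=2$, and $D$
defines a genus one fibration $\Sigma\to\PP^1$. Let $C$ be its generic fiber.

We first extend this fibration to a rational map on $X$. A count of monomials
shows that the cubics singular along $L_1$ and $L_2$ form a space of dimension
$24$. Hence $h^0(X,D)\ge24-4\cdot4=8$. A cubic containing $\Sigma$ has the form
$h_1q_1+h_2q_2+h_3q_3$, where the $q_j$ span the net and the $h_j$ are linear.
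If it is singular along $L_1$ and $L_2$ then each $h_j$ vanishes on both lines,
because the $dq_j$ are independent there. So the kernel of
$H^0(X,D)\to H^0(\Sigma,D)$ has dimension at most $6$, and this map is surjective.

Lift a basis of $H^0(\Sigma,D)$ to sections $f,g$ on $X$. They have no common
zero on $\Sigma$. Let $Y\subset X\times\PP^1$ be the closure of the graph of
$f/g$, let $F$ be its generic fiber, and let $V\subset F$ be the complement of
$\{f=g=0\}$. The preimage of $\Sigma$ in $F$ is $C$, and it lies in $V$.

Suppose that $\Cox(X)$ is finitely generated. For $N\in\Pi$ put
$$\mu(N)\;=\;2N+(N\cdot D)A .$$
This class has degree zero on $C$. If $N$ is very ample on $X$ then $N\cdot D>0$,
so $\mu(N)$ has no base points outside $\Sigma$. It is therefore nef on $F$.
Lemma \ref{lem:key}, applied at the generic point of $C$, shows that
$\mu(N)|_C$ is torsion. Very ample classes generate $\Pic(X)$, so this holds for
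all $N$. Since $\mu(N)=2N$ on $D^\perp$, every class in $D^\perp$ is torsion on
$C$, and so it is a rational combination of fiber components.

Each fiber component is a root or has class $D$. Thus the negative definite
lattice $D^\perp/\Z D$, of rank five, has a sublattice of finite index generated
by roots. That sublattice is a sum of lattices of types
$A_1,\ldots,A_5,D_4,D_5$, so its determinant is prime to $11$. On the other
hand, $\Pi\otimes\Q$ is the orthogonal sum of a hyperbolic plane and
$(D^\perp/\Z D)\otimes\Q$. So the same determinant equals $2^6\cdot11$ up to
sign and a rational square. This is a contradiction.
\end{proof}

\section{Six lines and the quintic del Pezzo surface}

We now let $X=X^7_6$ and view it as the blow-up of $X'=X^7_5$ along $L=L_6$. As in
Corollary \ref{cor:few}, we may take $W$ to be $(\C^2)^5$ modulo the diagonal,
with $W_i$ the $i$th summand.

Consider $5\times3$-matrices with nonzero rows $v_i=(x_i,y_i,z_i)$. Let
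$\mathbb G$ be the group generated by the row scalings and by those elements of
$GL_3$ that act as a scalar on the span of $e=(0,1,0)$ and $e'=(0,0,1)$. If all
$x_i$ are nonzero, the vectors $w_i=(y_i,z_i)/x_i$ determine a point of $\PP(W)$
unless they are all equal. The group $\mathbb G$ acts on them by common
translations and dilations.

If we only require that $x_2,\ldots,x_5$ be nonzero and that $w_2,\ldots,w_5$ not
be all equal, then the quotient by $\mathbb G$ is a $\PP^2$-bundle over
$\PP(W/W_1)$ with fiber coordinate $v_1$. This bundle is the blow-up of $\PP^7$
along $L_1$, with $E_1=\{x_1=0\}$. Gluing five such charts, we see that $X'$ is
the quotient by $\mathbb G$ of the set of matrices in which at most one $x_i$
vanishes and no four rows are proportional.

Let $M$ be the set of matrices whose rows give five distinct points of $\PP^2$,
no four of them collinear. The quotient of $M$ by $GL_3$ and the row scalings is
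the del Pezzo surface $T$ of degree five \cite{DO}. Its ten lines $\Delta_{ijk}$
are defined by the minors $[ijk]=\det(v_i,v_j,v_k)$. Two of them meet exactly
when their triples have one index in common. For $v\in M$ consider the linear map
\begin{equation}\label{eq:ten}
\varphi_v:\C^3\to\C^{10},\qquad u\;\mapsto\;\bigl(\,[ijk]\cdot\det(v_l,v_m,u)\,\bigr),
\end{equation}
whose coordinates are indexed by the partitions $\{i,j,k\}\cup\{l,m\}$ of
$\{1,\ldots,5\}$. Its image depends only on the point of $T$ given by $v$. In
what follows, projective bundles parametrize lines in the fibers.

\begin{lem}\label{lem:bundle}
The images of the maps $\varphi_v$ form a subbundle
$\mathcal P\subset\OO_T^{10}$ of rank three, with $c_1(\mathcal P)=K_T$ and
$H^0(T,\mathcal P)=0$. If $\mathcal V=\mathcal P\oplus\mathcal P$, then $X'$ and
$\PP(\mathcal V)$ are isomorphic in codimension one.
\end{lem}

\begin{proof}
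Given $v\in M$, we can relabel so that no triples other than $123$ and $145$ are
collinear. The minor of $\varphi_v$ on the coordinates $lm=12,14,24$ is
$\pm[345][235][135][124]^2$, which is then nonzero. So $\varphi_v$ is injective.
This minor is a section of $\det\mathcal P^*$. Its divisor
$\Delta_{345}+\Delta_{235}+\Delta_{135}+2\Delta_{124}$ has degree one on each of
the ten lines, so it is anticanonical. A global section of $\mathcal P$ is a
constant vector in $\C^{10}$. Each of its coordinates vanishes along some
$\Delta_{ijk}$, so it is zero.

The map $v\mapsto[\varphi_v(e),\varphi_v(e')]$ identifies $M/\mathbb G$ with the
set of linearly independent pairs in $\PP(\mathcal V)$. The complement of this
set has codimension two. Both $M$ and the set of matrices defining $X'$ have
complements of codimension at least two in $\C^{15}$. The last assertion follows.
\end{proof}

The general line $L$ lies in the open set shared by $X'$ and $\PP(\mathcal V)$.
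Let $\nu:L\to T$ be the projection and $\Gamma$ its image. On setting all $x_i=1$,
each $[ijk]$ becomes an irreducible quadric on $\PP^7$, and the twenty coordinates
on $\mathcal V\subset\OO_T^{20}$ become, up to sign, the cubics
\begin{equation}\label{eq:cubics}
[ijk](y_l-y_m)\qquad\text{and}\qquad[ijk](z_l-z_m).
\end{equation}
Hence $\OO_{\PP(\mathcal V)}(1)$ restricts to $\OO_L(3)$. Each $\Delta_{ijk}$ has
degree two on $L$, so $\nu_*[L]=-2K_T$. The line $L$ meets the quadric $[123]=0$
transversally in two general points, and these have distinct images in
$\Delta_{123}$. Therefore $\nu$ is birational onto $\Gamma$, and
$\Gamma\in|-2K_T|$.

\begin{lem}\label{lem:trivial}
Let $\Xi=H^0(L,\OO_L(5))$. Then $\mathcal V$ is the kernel of the evaluation map
$\Xi\otimes\OO_T\to\nu_*\OO_L(5)$, which is surjective. Over a smooth point of
$\Gamma$, the kernel of the map of fibers $\mathcal V\to\Xi$ is the corresponding
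point of $L\subset\PP(\mathcal V)$.
\end{lem}

\begin{proof}
The inclusion $L\subset\PP(\mathcal V)$ gives a map
$\varepsilon:\mathcal V^*\to\nu_*\OO_L(3)$. Among the sections (\ref{eq:cubics}) of
$\mathcal V^*$, consider the four with $ijk=123$ or $ijk=145$. The quadrics $[123]$
and $[145]$ have no common zero on $L$. So these four sections restrict to a basis
of $H^0(L,\OO_L(3))$, and the point $t_0=\Delta_{123}\cap\Delta_{145}$ is not on
$\Gamma$. All four sections vanish at $t_0$.

A conic bundle $T\to\PP^1$ has degree four on $L$, so the fibers of $\nu$ have
length at most four. Hence $\nu_*\OO_L(3)$ is globally generated, and
$\varepsilon$ is surjective. Since $\nu_*\OO_L(3)$ is Cohen--Macaulay of
codimension one, $\mathcal W=\ker\varepsilon$ is locally free of rank six. Its
first Chern class is $-2K_T-\Gamma=0$.

Every global section of $\mathcal V^*$ can be moved into $\mathcal W$ by
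subtracting a combination of our four sections, and this does not change its value
at $t_0$. As $\mathcal V^*$ is globally generated, $\mathcal W$ has six sections
that form a basis at $t_0$. Their determinant is a nonzero section of $\OO_T$, so
$\mathcal W\simeq\OO_T^6$.

By duality for the finite map $\nu$,
$$\mathcal Ext^1(\nu_*\OO_L(3),\OO_T)
=\nu_*\bigl(\omega_L\otimes\nu^*\omega_T^{-1}\otimes\OO_L(-3)\bigr)=\nu_*\OO_L(5).$$
Dualizing $\mathcal W\subset\mathcal V^*$ thus yields an exact sequence
$0\to\mathcal V\to\OO_T^6\to\nu_*\OO_L(5)\to0$. Since $H^0(T,\mathcal V)=0$, it
identifies $\C^6$ with $\Xi$. Over a smooth point of $\Gamma$, the kernel of
$\mathcal V\to\mathcal W^*$ is dual to the quotient $\varepsilon$. This is the last
assertion.
\end{proof}

Let $B\subset\PP(\Xi)=\PP^5$ be the open set of binary quintics with five distinct
zeros, all lying over smooth points of $\Gamma$. Let $Y$ be the blow-up of
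$T\times B$ along $\{(\nu(p),\xi):\xi(p)=0\}$. The fiber of $Y\to B$ over $\xi$ is
the blow-up of $T$ at five points of $\Gamma$.

\begin{prop}\label{prop:fiber}
There is a birational map $Y\dashrightarrow X$ that is a local isomorphism at all
but finitely many closed points of the generic fiber of $Y\to B$.
\end{prop}

\begin{proof}
Away from the singular points of $\Gamma$, Lemma \ref{lem:trivial} exhibits
$\PP(\mathcal V)\dashrightarrow T\times\PP(\Xi)$ as an elementary transformation in
the sense of Maruyama \cite{Mar}. If $h$ is a local equation of $\Gamma$, the map
reads
$$(a_0:a_1:\cdots:a_5)\;\mapsto\;(b_0:b_1:\cdots:b_5)=(ha_0:a_1:\cdots:a_5).$$
Its graph is the blow-up of the source along $\{h=a_1=\cdots=a_5=0\}$, which is $L$.
It is also the blow-up of the target along $\{h=b_0=0\}$, which is the center used
to define $Y$. So, outside a closed subset of codimension two, $Y$ is open in the
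blow-up of $\PP(\mathcal V)$ along $L$. That blow-up is isomorphic to $X$ in
codimension one, by Lemma \ref{lem:bundle}.
\end{proof}

\begin{lem}\label{lem:torsion}
Five very general points $p_1,\ldots,p_5\in\Gamma$ lie on a smooth curve
$C\in|-K_T|$, and the class $-K_T|_C-p_1-\cdots-p_5$ has infinite order in
$\Pic^0(C)$.
\end{lem}

\begin{proof}
Embed $T$ anticanonically in $\PP^5$. The irreducible curve $\Gamma$ has degree
ten, so it lies in no hyperplane section of $T$. By the general position theorem
\cite[Chapter III, \S1]{ACGH}, a general hyperplane meets $\Gamma$ in ten points,
any five of which span it. In particular, five general points of $\Gamma$ span a
general hyperplane, and this cuts out a smooth curve $C$ of genus one.

Suppose the second claim fails. Then a single integer $m\ge1$ kills the class for
all tuples in a dense open subset of $\Gamma^5$. The remaining tuples span a family
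of hyperplanes of dimension at most four. So for general $C$, the integer $m$ kills
the class of every five-element subset of $C\cap\Gamma$. Subtracting two such
classes gives $m(p-q)\sim0$ for all $p,q\in C\cap\Gamma$.

Let $I$ be the variety of triples $(p,q,C)$, where $p,q$ are smooth points of
$\Gamma$ and $C$ is a smooth hyperplane section containing the divisor $p+q$ of
$\Gamma$. It is open in a $\PP^3$-bundle over an open subset of
$\Gamma\times\Gamma$, so it is irreducible. Hence $m(p-q)\sim0$ holds on all of
$I$. The $m$-torsion of the relative Jacobian is finite and \'etale over $I$, so
the locus $\{p=q\}$ is open and closed in $I$.

This locus is a proper subset of $I$, so it must be empty. However, let $p$ be a
general point of $\Gamma$. Since $T$ is cut out by quadrics and contains no line
through $p$, the tangent line to $\Gamma$ at $p$ meets $T$ only at $p$. A general
hyperplane through this line is not tangent to $T$ at $p$, and by Bertini's theorem
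it cuts out a smooth curve $C$. Then $(p,p,C)\in I$, a contradiction.
\end{proof}

\begin{thm}\label{thm:seven}
The variety $X^7_6$ is not a Mori dream space.
\end{thm}

\begin{proof}
Let $F$ be the generic fiber of $Y\to B$. By Lemma \ref{lem:torsion}, the system
$|-K_F|$ contains a smooth irreducible curve $C$ whose normal bundle has degree zero
and infinite order. Thus $-K_F$ is nef, and every section of every positive multiple
of it vanishes on $C$. The surface $F$ is smooth, so the same holds for sections
defined outside a finite set of closed points. By Proposition \ref{prop:fiber} and
Lemma \ref{lem:key}, applied at the generic point of $C$, the ring $\Cox(X)$ is not
finitely generated.
\end{proof}

\section{Arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed varieties are Mori dream spaces by Example \ref{ex:six}, Corollaries
\ref{cor:five} and \ref{cor:few}, and Lemma \ref{lem:down}. For $n=3$ and $n=5$, the
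converse follows from Theorems \ref{thm:three} and \ref{thm:five} together with
Lemma \ref{lem:down}. Let $n\ge7$ be odd and $s\ge(n+5)/2$. Projecting successively
from $(n-7)/2$ of the lines leaves at least six very general lines in $\PP^7$. By
Lemma \ref{lem:down} and Theorem \ref{thm:seven}, the variety $X^n_s$ is not a Mori
dream space.
\end{proof}

Projection from a line preserves the parity of $n$, so this proof says nothing about
even dimensions. There we can show that the threshold is again $n/2$ up to a bounded
error. The constant below is crude.

\begin{thm}
Let $n\ge4$ be even. Then $X^n_s$ is a Mori dream space for $s\le n/2+1$, and it is
not a Mori dream space for $s\ge n/2+3528$.
\end{thm}

\begin{proof}
The first claim is Corollary \ref{cor:few}. For the second put $k=42$, so that
$2k^2=3528$. By Lemma \ref{lem:down} it suffices to treat $X=X^4_{2k^2+2}$. Choose
coordinates $(w,y_1,y_2,z_1,z_2)$ in which two of the lines are $L'=\{w=z=0\}$ and
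$L''=\{w=y=0\}$. The two projections $(w:y)$ and $(w:z)$ map the blow-up of $\PP^4$
along $L'\cup L''$ birationally onto $\PP^2\times\PP^2$. This morphism contracts the
hyperplane $w=0$ to a surface $S\simeq\PP^1\times\PP^1$, and it is an isomorphism
elsewhere. The other $2k^2$ lines map to disjoint smooth curves, each meeting $S$ in
one reduced point. These points are very general on $S$.

Let $Y$ be the blow-up of $\PP^2\times\PP^2$ along these curves. Forms of bidegree
$(a,b)$ correspond to forms of degree $a+b$ on $\PP^4$ with multiplicities at least
$b$ along $L'$ and $a$ along $L''$. So $\Cox(Y)$ is the subalgebra of $\Cox(X)$ given
by the subgroup $m'+m''=d$. It is therefore enough to show that the class
$A=\OO(k,k)-\sum E_j$ on $Y$ is nef but not semiample.

The strict transform $\tilde S$ is the blow-up of $S$ at $2k^2$ points, and
$(A|_{\tilde S})^2=0$. Specialize these points to very general points on a smooth
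curve of bidegree $(k,k)$. The normal bundle of its strict transform has degree zero
and infinite order. So the specialized class is nef, and each positive multiple has
a one-dimensional space of sections. For very general points of $S$, it follows that
$A|_{\tilde S}$ is nef and that $h^0(\tilde S,mA)\le1$ for all $m\ge1$. Since
$A|_{\tilde S}$ is not numerically trivial, $A$ is not semiample.

Hartshorne and Hirschowitz \cite{HH} proved that restriction of forms of any degree
to a general union of lines has maximal rank. Since
$2k^2\cdot k=148176\le148995=\binom{k+3}{4}$, our $2k^2$ lines impose independent
conditions in degree $k-1$. Their ideal sheaf is thus $k$-regular, and
$kH-\sum E_j$ is globally generated. Its sections give sections of $A$ with no common
zero outside the preimage of $S$. That preimage is the union of $\tilde S$ and of
fibers of the blow-up, and $A$ is nef on each of these. Hence $A$ is nef.
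\end{proof}

\begin{problem}
Find the exact bound for even $n$. In particular, is the blow-up of $\PP^{2s-4}$ along
$s$ very general lines a Mori dream space for every $s\ge4$?
\end{problem}

\end{document}
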